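\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\aisle}{aisle}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\EMP}{\textbf}

\begin{document}
\title[Compactly generated t-structures via Gaussian elimination]{Compactly generated t-structures over a commutative ring via Gaussian elimination}
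\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Hrbek's theorem that the compactly generated t-structures in the derived category of any commutative ring are classified by the Thomason filtrations of its spectrum. The proof is an induction on the matrices of a perfect complex, in which one entry at a time is killed or inverted. It makes no reduction to noetherian rings and uses no earlier classification result. The same lemmas also describe the aisles in the bounded below case and give the telescope conjecture for t-structures over commutative noetherian rings.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}
Many subcategories of the derived category $\Der(R)$ of a commutative ring $R$ can be read off from the Zariski spectrum. The model result is the classification of thick subcategories of perfect complexes, due to Hopkins \cite{Ho} and Neeman \cite{N} for noetherian rings and to Thomason \cite{T} in general. For the t-structures of Be\u{\i}linson, Bernstein, and Deligne \cite{BBD}, one subset of $\Spec(R)$ has to be replaced by a descending chain of subsets. Compactly generated t-structures were classified in these terms by Alonso, Jerem\'{\i}as, and Saor\'{\i}n \cite{AJS} over noetherian rings, and by Hrbek \cite[Theorem 5.6]{H} over all commutative rings.

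Hrbek's proof follows a strategy of Kock and Pitsch \cite{KP} and has three stages. A perfect complex is first descended to a noetherian subring. There, a theorem of Kiessling \cite[Corollary 7.4]{Ki} shows that its aisle is generated by shifted Koszul complexes. This conclusion is then carried back to $R$ using results of Keller and Nicol\'as \cite{KN} and Rouquier \cite{R}, by which the compact objects of an aisle are built from the generators in finitely many steps. The classification has since been extended to noetherian schemes \cite{DS} and to algebraic spaces \cite{HLP}. Herbera, Hrbek, and Le Gros \cite{HHL} recently rederived it for noetherian schemes and for von Neumann regular rings from their theory of semi-Bousfield classes. For an arbitrary ring, we know of no earlier proof which avoids the noetherian case.

The aim of this paper is a direct proof of the first of the following two theorems. The second is a by-product.
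\begin{enumerate}
\item \EMP{(Theorem~\ref{T:main})} For every commutative ring $R$, the Thomason filtrations of $\Spec(R)$ parametrize the compactly generated t-structures in $\Der(R)$, and each such t-structure is generated by shifted Koszul complexes.
\item \EMP{(Theorem~\ref{T:TC})} If $R$ is moreover noetherian, then every homotopically smashing t-structure in $\Der(R)$ is of this form.
\end{enumerate}
Neither statement is new. We obtain (1) with the same mutually inverse assignments as in \cite{H}. Statement (2) was proved in \cite[\S 4]{H} for bounded below t-structures, and by Hrbek and Nakamura \cite{HN} in general.

The main step is Proposition~\ref{P:compare}, which compares the aisles of two perfect complexes and takes the place of all three stages above. It rests on the observation that, for any $x \in R$, the vanishing of the non-positive cohomology of a complex can be tested over the two rings $R/xR$ and $R[x^{-1}]$. We take for $x$ an entry of a differential. Over the first ring this entry disappears, and over the second it is a pivot for Gaussian elimination. By induction, only complexes with zero differential remain, and for them the comparison is obvious. The whole proof of (1) is contained in Sections~\ref{S:prelim} and~\ref{S:main}. Beyond textbook homological algebra, the only result it quotes is that a set of objects generates a t-structure.

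Several ingredients are borrowed, although we prove all of them. Splitting into the cases ``$x$ is zero'' and ``$x$ is invertible'' is the method of dynamic evaluation \cite{DDD}. Combining localization with Gaussian elimination is familiar from the Buchsbaum--Eisenbud exactness criterion \cite{BE} and its constructive treatment \cite{CQ}, and the ideals of minors in Lemma~\ref{L:minors} come from that criterion. Lemma~\ref{L:koszul} and the idea of its proof are taken from \cite[Lemma 5.4]{H}; see also \cite{DG}. Lemma~\ref{L:free} is the usual trick of passing from $P$ to $P \oplus P[1]$, and Lemma~\ref{L:cover} is a form of the quasi-compactness of the constructible topology \cite{Hoc}. What we add is the induction in Proposition~\ref{P:compare}, and the fact that it suffices for the classification.

\subsection*{Basic notation}
All rings are commutative, and complexes are indexed cohomologically. We write $\Der^{\leq n}$ and $\Der^{>n}$ for the classes of complexes whose cohomology is concentrated in the indicated degrees, and $\kappa(\pp)$ for the residue field at a prime $\pp$. A complex is \EMP{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules; these are the compact objects of $\Der(R)$. A \EMP{finite free complex} is a bounded complex of finitely generated free modules.

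For $C,X,Y \in \Der(R)$, a ring map $R \to T$, and $M \in \Der(T)$, we have the adjunctions
\begin{align}
\RHom_R(C \Lotimes_R X,Y) &\simeq \RHom_R(C,\RHom_R(X,Y)), \label{E:adj}\\
\RHom_R(M,Y) &\simeq \RHom_T(M,\RHom_R(T,Y)). \label{E:coind}
\end{align}
Since there are no non-zero maps from $\Der^{\leq 0}$ to $\Der^{>0}$, we also have
\begin{equation}\label{E:std}
C \in \Der^{\leq 0},\ Y \in \Der^{>n} \quad\Longrightarrow\quad \RHom_R(C,Y) \in \Der^{>n}.
\end{equation}

\section{Aisles and supports of perfect complexes}\label{S:prelim}
\subsection{Generation of t-structures}
A \EMP{t-structure} in $\Der(R)$ is a pair $(\cU,\cV)$ of full subcategories, the \EMP{aisle} and the \EMP{coaisle}, with the following properties: $\cU$ is the left and $\cV$ the right $\Hom$-orthogonal of the other, $\cU[1] \subseteq \cU$, and every $X \in \Der(R)$ has an \EMP{approximation triangle} $X' \to X \to Y \to X'[1]$ with $X' \in \cU$ and $Y \in \cV$. Both classes are closed under extensions and direct summands, and $\cV[-1] \subseteq \cV$. It follows that
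\begin{equation}\label{E:member}
\begin{aligned}
X \in \cU &\iff \RHom_R(X,Y) \in \Der^{>0} \text{ for all } Y \in \cV,\\
Y \in \cV &\iff \RHom_R(X,Y) \in \Der^{>0} \text{ for all } X \in \cU.
\end{aligned}
\end{equation}
For a set $\cS$ of objects, let $\aisle(\cS)$ be the closure of $\cS$ under suspensions, extensions, and coproducts. By \cite[Proposition 3.2]{AJS2}, this is the aisle of a t-structure, which we say is \EMP{generated} by $\cS$. Its coaisle is
$$\cV_\cS = \{Y \in \Der(R) \mid \RHom_R(P,Y) \in \Der^{>0} \text{ for all } P \in \cS\}.$$
For $\cS = \{P\}$ we write $\cV_P$. A t-structure is \EMP{compactly generated} if it is generated by a set of perfect complexes.

\subsection{Koszul complexes}
For $x \in R$, let $K(x)$ be the cone of the map $x \colon R \to R$. If $I = (x_1,\ldots,x_r)$, the \EMP{Koszul complex} $K(I) = K(x_1) \otimes_R \cdots \otimes_R K(x_r)$ is a finite free complex in non-positive degrees, on which each element of $I$ acts null-homotopically. The next lemma holds for any choice of the generators, so this choice will not matter.

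\begin{lem}\label{L:koszul}
Let $I$ be a finitely generated ideal, $W \in \Der(R)$, and $n \in \ZZ$. Then
$$\RHom_R(K(I),W) \in \Der^{>n} \iff \RHom_R(R/I,W) \in \Der^{>n}.$$
In particular, an aisle contains $K(I)[-n]$ if and only if it contains $R/I[-n]$.
\end{lem}
\begin{proof}
The complex $R/I \otimes_R K(I)$ has zero differential, so $R/I$ is a direct summand of it. Thus ``$\Rightarrow$'' follows from \eqref{E:adj} and \eqref{E:std}. Conversely, the right-hand condition together with \eqref{E:coind} and \eqref{E:std} gives $\RHom_R(M[i],W) \in \Der^{>n}$ for all $R/I$-modules $M$ and all $i \geq 0$. This proves ``$\Leftarrow$'', because $K(I)$ is a finite iterated extension of the complexes $H^{-i}(K(I))[i]$ with $i \geq 0$. The last claim follows from \eqref{E:member}.
\end{proof}

\subsection{Thomason filtrations}
A subset of $\Spec(R)$ is \EMP{Thomason} if it is a union of closed sets $V(I)$ with $I$ finitely generated. A \EMP{Thomason filtration} is a sequence $\Phi = (\Phi(n) \mid n \in \ZZ)$ of Thomason sets with $\Phi(n) \supseteq \Phi(n+1)$ for all $n$. Unions and inclusions of such sequences are understood termwise.

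\begin{lem}\label{L:cover}
Let $J$ be an ideal, and suppose that $V(J) \subseteq \bigcup_\lambda V(I_\lambda)$ with all $I_\lambda$ finitely generated. Then $J$ contains a finite product of the ideals $I_\lambda$. In particular, finitely many of the sets $V(I_\lambda)$ cover $V(J)$.
\end{lem}
\begin{proof}
We allow repeated factors and the empty product $R$. If the claim fails then, as the products are finitely generated, Zorn's lemma gives an ideal $\pp \supseteq J$ maximal among those containing no such product. If $a,b \notin \pp$, then $\pp + aR$ and $\pp + bR$ each contain a product, hence so does $\pp + abR$, and thus $ab \notin \pp$. So $\pp$ is a prime in $V(J)$ which contains no $I_\lambda$, a contradiction.
\end{proof}

To a perfect complex $P$ we attach the decreasing sequence of sets
$$\Phi_P(n) = \{\pp \in \Spec(R) \mid H^i(P \Lotimes_R \kappa(\pp)) \neq 0 \text{ for some } i \geq n\}.$$
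Clearly $\Phi_{P \oplus Q} = \Phi_P \cup \Phi_Q$. The complex $K(I) \otimes_R \kappa(\pp)$ has zero differential if $I \subseteq \pp$ and is acyclic otherwise, so
\begin{equation}\label{E:phikoszul}
\Phi_{K(I)[-m]}(n) = \begin{cases} V(I) & \text{if } n \leq m,\\ \emptyset & \text{if } n > m.\end{cases}
\end{equation}

\begin{lem}\label{L:free}
For every perfect complex $P$ there is a finite free complex $F$ such that $\Phi_F = \Phi_P$ and $\cV_F = \cV_P$.
\end{lem}
\begin{proof}
We may assume that $P$ is a bounded complex of finitely generated projectives. Choose a bounded complex $G$ with zero differential such that each $P^i \oplus G^i$ is free of finite rank, and put $F = P \oplus P[1] \oplus \Cone(\mathrm{id}_G)$. Then $F^i \simeq (P^i \oplus G^i) \oplus (P^{i+1} \oplus G^{i+1})$ is free, and $F \simeq P \oplus P[1]$ in $\Der(R)$. It remains to note that $\Phi_{P[1]} \subseteq \Phi_P$ and $\cV_P \subseteq \cV_{P[1]}$.
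\end{proof}

\begin{lem}\label{L:minors}
If $P$ is perfect and $n \in \ZZ$, then $\Phi_P(n) = V(J)$ for a finitely generated ideal $J$.
\end{lem}
\begin{proof}
By Lemma~\ref{L:free}, we may assume that $P$ is finite free. Put $r_i = \sum_{j \geq i}(-1)^{j-i}\operatorname{rank} P^j$, and let $J_i$ be the ideal generated by the $r_i \times r_i$ minors of $d^{i-1} \colon P^{i-1} \to P^i$, where $J_i = R$ if $r_i \leq 0$. Fix a prime $\pp$, and let $\rho_i$ be the rank of $d^{i-1} \otimes_R \kappa(\pp)$. Then $\rho_i \geq r_i$ if and only if $J_i \not\subseteq \pp$, and
$$\dim H^i(P \otimes_R \kappa(\pp)) = (r_i - \rho_i) + (r_{i+1} - \rho_{i+1}).$$
If $\rho_i \geq r_i$ for all $i \geq n$, these dimensions vanish for all $i \geq n$. Conversely, if they vanish, then $\rho_i = r_i$ for all $i \geq n$ by descending induction. So we can take $J = \prod_{i \geq n} J_i$, in which almost all factors equal $R$.
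\end{proof}

\section{The classification of compactly generated t-structures}\label{S:main}
In this section we show that the coaisle $\cV_P$ depends only on $\Phi_P$, and we deduce the classification. We begin with the test that drives the induction. It requires no boundedness of the complex, and $x$ may be a zero-divisor.

\begin{lem}\label{L:test}
Let $x \in R$, $W \in \Der(R)$, and $n \in \ZZ$. If $\RHom_R(R/xR,W)$ and $W[x^{-1}]$ both belong to $\Der^{>n}$, then so does $W$.
\end{lem}
\begin{proof}
Let $j \leq n$. In the exact sequence
$$H^j\RHom_R(K(x),W) \longrightarrow H^j(W) \xrightarrow{\ x\ } H^j(W),$$
the first term is zero by Lemma~\ref{L:koszul}. Thus $x$ acts injectively on $H^j(W)$, and so $H^j(W)$ embeds into $H^j(W)[x^{-1}] = 0$.
\end{proof}

\begin{prop}\label{P:compare}
Let $P$ and $Q$ be perfect complexes over a commutative ring $R$. If $\Phi_Q \subseteq \Phi_P$, then $\cV_P \subseteq \cV_Q$.
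\end{prop}
\begin{proof}
By Lemma~\ref{L:free}, we may assume that $P$ and $Q$ are finite free, and we fix bases of their terms. Let $b$ be the total number of basis elements of $P$ and $Q$, and let $e$ be the total number of non-zero entries in the matrices of their differentials. We argue by induction on the pair $(b,e)$ in the lexicographic order, for all rings at once. The claim is trivial if $R = 0$ or $Q = 0$, so we exclude these cases. Let $Y \in \cV_P$ and put $W = \RHom_R(Q,Y)$. We have to show that $W \in \Der^{>0}$.

Suppose that $e = 0$, and let $n$ be the largest integer with $Q^n \neq 0$. Then $\Phi_P(n) \supseteq \Phi_Q(n) = \Spec(R) \neq \emptyset$, so $P$ has a direct summand $R[-m]$ with $m \geq n$. Hence $Y \in \Der^{>m}$. As $W$ is a finite direct sum of complexes $Y[i]$ with $i \leq m$, it belongs to $\Der^{>0}$.

Suppose now that $e > 0$, and let $x$ be one of the non-zero entries. For a ring map $R \to T$ and $F \in \{P,Q\}$, put $F_T = T \otimes_R F$. Since field extensions are faithfully flat, $\Phi_{F_T}(n)$ is the preimage of $\Phi_F(n)$ in $\Spec(T)$. Hence $\Phi_{Q_T} \subseteq \Phi_{P_T}$. We use this for two choices of $T$.

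\emph{Killing $x$.} Let $T = R/xR$. Passing to $T$ does not increase $b$, and it decreases $e$, so $\cV_{P_T} \subseteq \cV_{Q_T}$ in $\Der(T)$ by induction. By \eqref{E:adj} and \eqref{E:coind},
$$\RHom_T(F_T,\RHom_R(T,Y)) \simeq \RHom_R(T,\RHom_R(F,Y)).$$
For $F = P$, this complex lies in $\Der^{>0}$ by \eqref{E:std}. Hence it does so for $F = Q$, that is, $\RHom_R(R/xR,W) \in \Der^{>0}$.

\emph{Inverting $x$.} Let $T = R[x^{-1}]$. There are basis elements $u$ and $v$, of $P$ or of $Q$, such that $x$ is the coefficient of $v$ in $d(u)$. Over $T$ this coefficient is a unit, so $d(u)$ can replace $v$ in the basis. Factoring out the acyclic subcomplex spanned by $u$ and $d(u)$ leaves a quasi-isomorphic finite free complex with two fewer basis elements. This decreases $b$, so again $\cV_{P_T} \subseteq \cV_{Q_T}$ by induction. As $F$ is finite free,
$$\RHom_T(F_T,Y[x^{-1}]) \simeq \RHom_R(F,Y)[x^{-1}].$$
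For $F = P$, this complex lies in $\Der^{>0}$. Hence it does so for $F = Q$, that is, $W[x^{-1}] \in \Der^{>0}$.

Lemma~\ref{L:test} now gives $W \in \Der^{>0}$.
\end{proof}

Next we pass from one generator to a set of generators.

\begin{prop}\label{P:compacts}
Let $\cS$ be a set of perfect complexes, and put $\Phi_\cS = \bigcup_{P \in \cS}\Phi_P$. Then:
\begin{enumerate}
\item[(i)] $\Phi_\cS(n) = \{\pp \in \Spec(R) \mid \kappa(\pp)[-n] \notin \cV_\cS\}$ for all $n \in \ZZ$,
\item[(ii)] a perfect complex $Q$ belongs to $\aisle(\cS)$ if and only if $\Phi_Q \subseteq \Phi_\cS$.
\end{enumerate}
\end{prop}
\begin{proof}
For any perfect complex $P$, the vector space $H^j\RHom_R(P,\kappa(\pp)[-n])$ is dual to $H^{n-j}(P \Lotimes_R \kappa(\pp))$. Therefore $\pp \in \Phi_P(n)$ if and only if $\kappa(\pp)[-n] \notin \cV_P$. This proves (i). By \eqref{E:member}, the condition $Q \in \aisle(\cS)$ means that $\cV_\cS \subseteq \cV_Q$, so it also proves the ``only if'' part of (ii).

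Conversely, let $\Phi_Q \subseteq \Phi_\cS$, and represent $Q$ by a complex of projectives concentrated in degrees $s,\ldots,t$. By Lemmas~\ref{L:minors} and~\ref{L:cover}, each of the sets $\Phi_Q(n)$ is covered by finitely many sets $\Phi_P(n)$ with $P \in \cS$. Hence there is a finite direct sum $P'$ of objects of $\cS$ such that $\Phi_Q(n) \subseteq \Phi_{P'}(n)$ for $s \leq n \leq t$. The inclusion then holds for all $n$, since $\Phi_Q(n) = \emptyset$ for $n > t$, and $\Phi_Q(n) = \Phi_Q(s)$ for $n < s$. By Proposition~\ref{P:compare}, we get $\cV_\cS \subseteq \cV_{P'} \subseteq \cV_Q$.
\end{proof}

\begin{thm}\label{T:main}\emph{(\cite[Theorem 5.6]{H})}
For any commutative ring $R$, there are mutually inverse bijections
$$\left\{\begin{array}{c}\text{Thomason filtrations}\\ \Phi \text{ of } \Spec(R)\end{array}\right\}
\ \overset{A}{\underset{B}{\rightleftarrows}}\
\left\{\begin{array}{c}\text{Aisles $\cU$ of compactly generated}\\ \text{t-structures in } \Der(R)\end{array}\right\}$$
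defined, with $I$ running through the finitely generated ideals, by
\begin{align*}
A(\Phi) &= \aisle\bigl(K(I)[-n] \mid n \in \ZZ,\ V(I) \subseteq \Phi(n)\bigr),\\
B(\cU)(n) &= \bigcup\{V(I) \mid R/I[-n] \in \cU\}.
\end{align*}
\end{thm}
\begin{proof}
Let $\cU = \aisle(\cS)$ for a set $\cS$ of perfect complexes. By Lemma~\ref{L:minors}, $\Phi_\cS$ is a Thomason filtration. For a finitely generated ideal $I$, Lemma~\ref{L:koszul}, Proposition~\ref{P:compacts}(ii), and \eqref{E:phikoszul} give
\begin{equation}\label{E:cyclic}
R/I[-n] \in \cU \iff K(I)[-n] \in \cU \iff V(I) \subseteq \Phi_\cS(n).
\end{equation}
Thus $B(\cU) = \Phi_\cS$. By Proposition~\ref{P:compacts}(ii), this filtration determines which perfect complexes belong to $\cU$. These complexes generate $\cU$, so $B$ is injective.

Now let $\Phi$ be a Thomason filtration, and take for $\cS$ the set of shifted Koszul complexes defining $A(\Phi)$. By \eqref{E:phikoszul},
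$$BA(\Phi)(n) = \Phi_\cS(n) = \bigcup_{m \geq n}\Phi(m) = \Phi(n).$$
So $B$ is also surjective, and $A$ is its inverse.
\end{proof}

\section{Bounded below t-structures and the telescope conjecture}
The classification is now complete. In this last section we use the same tools to recover the results of \cite[\S 3 and \S 4]{H} on bounded below t-structures.

\subsection{Bounded below t-structures}
A t-structure $(\cU,\cV)$ is \EMP{bounded below} if $\cV \subseteq \Der^{>m}$ for some $m$, or equivalently, if $R[-m] \in \cU$. For $\cU = A(\Phi)$, this says that $\Phi(m) = \Spec(R)$, by \eqref{E:cyclic} with $I = 0$.

\begin{cor}\label{C:bounded}
If $\Phi$ is a Thomason filtration with $\Phi(m) = \Spec(R)$ for some $m$, then
$$A(\Phi) = \{X \in \Der(R) \mid \Supp H^n(X) \subseteq \Phi(n) \text{ for all } n \in \ZZ\}.$$
\end{cor}
\begin{proof}
Denote the right-hand side by $\cU_\Phi$. It contains the generators of $A(\Phi)$ and is closed under suspensions, extensions, and coproducts, so $A(\Phi) \subseteq \cU_\Phi$. Let $X \in \cU_\Phi$, and take its approximation triangle $X' \to X \to Y \to X'[1]$ with respect to $A(\Phi)$. Then $Y \in \cU_\Phi \cap \Der^{>m}$, and it suffices to show that $Y = 0$.

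Otherwise, let $n$ be the least integer with $H^n(Y) \neq 0$, and pick $0 \neq y \in H^n(Y)$. Since $V(\Ann y) \subseteq \Phi(n)$, Lemma~\ref{L:cover} gives a finitely generated ideal $I$ with $Iy = 0$ and $V(I) \subseteq \Phi(n)$. Then $\Hom_{\Der(R)}(R/I[-n],Y) \simeq \Hom_R(R/I,H^n(Y)) \neq 0$. This is impossible, as $R/I[-n] \in A(\Phi)$ by \eqref{E:cyclic}.
\end{proof}

\subsection{Homotopically smashing t-structures}
A t-structure is \EMP{homotopically smashing} if its coaisle is closed under directed homotopy colimits, that is, under direct limits of directed systems of complexes. The next lemma is a variant of the depth comparison of Foxby and Iyengar \cite{FI}, which is also used in \cite{HN}. The passage from residue fields to injective envelopes in the theorem after it follows \cite[\S 4]{H} and \cite{HN}.

\begin{lem}\label{L:minimal}
Let $R$ be noetherian, $W \in \Der(R)$, and $n \in \ZZ$. Let $\pp$ be minimal among the primes with $W_\pp \notin \Der^{>n}$. Then neither $\RHom_R(K(\pp),W_\pp)$ nor $\RHom_R(R/\pp,W_\pp)$ belongs to $\Der^{>n}$.
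\end{lem}
\begin{proof}
Let $\pp = (x_1,\ldots,x_r)$. Put $W_0 = W_\pp$ and $W_i = \RHom_R(K(x_i),W_{i-1})$. For $x \in \pp$, the localizations of $W_0[x^{-1}]$ at the primes of $R_\pp[x^{-1}]$ have the form $W_\qq$ with $\qq \subsetneq \pp$, so $W_0[x^{-1}] \in \Der^{>n}$. As $\RHom_R(K(x_i),-)$ commutes with localization, \eqref{E:std} gives $W_i[x^{-1}] \in \Der^{>n}$ for all $i$. By Lemmas~\ref{L:koszul} and~\ref{L:test}, $W_{i-1} \notin \Der^{>n}$ therefore implies $W_i \notin \Der^{>n}$. Hence $W_r \simeq \RHom_R(K(\pp),W_\pp)$ is not in $\Der^{>n}$. The second claim follows from Lemma~\ref{L:koszul}.
\end{proof}

\begin{thm}\label{T:TC}\emph{(\cite[\S 4]{H}, \cite[Theorem 1.1]{HN})}
Over a commutative noetherian ring $R$, every homotopically smashing t-structure $(\cU,\cV)$ in $\Der(R)$ is compactly generated.
\end{thm}
\begin{proof}
By \eqref{E:adj}, \eqref{E:std}, and \eqref{E:member}, the class $\cV$ is closed under $\RHom_R(C,-)$ for all $C \in \Der^{\leq 0}$. It is also closed under localization at any prime $\pp$, because the flat module $R_\pp$ is a direct limit of finitely generated free modules \cite{Laz}. Put $\Phi(n) = \bigcup_{X \in \cU}\Supp H^n(X)$. These sets decrease with $n$ and are specialization closed, so $\Phi$ is a Thomason filtration. We show that $\cU = A(\Phi)$. The minimal primes chosen below exist by the descending chain condition on the primes of $R$.

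Suppose that $V(I) \subseteq \Phi(n)$ but $K(I)[-n] \notin \cU$. Then for some $Y \in \cV$, the complex $W = \RHom_R(K(I),Y) \in \cV$ is not in $\Der^{>n}$. Choose $\pp$ as in Lemma~\ref{L:minimal}. Since $I$ annihilates the cohomology of $W$, we have $\pp \in V(I) \subseteq \Phi(n)$. The complex
$$\RHom_R(R/\pp,W_\pp) \simeq \RHom_{R_\pp}(\kappa(\pp),W_\pp)$$
lies in $\cV$ but not in $\Der^{>n}$. It is a complex of $\kappa(\pp)$-vector spaces, so it has a direct summand $\kappa(\pp)[-m]$ with $m \leq n$, and hence $\kappa(\pp)[-n] \in \cV$. By \cite{M}, the injective envelope $E$ of $R/\pp$ is an injective cogenerator over $R_\pp$, and it is an increasing union of $R_\pp$-modules of finite length. Thus $E[-n] \in \cV$. For every $X \in \cU$ we obtain
$$\Hom_R(H^n(X),E) \simeq \Hom_{\Der(R)}(X,E[-n]) = 0,$$
so $H^n(X)_\pp = 0$. This contradicts $\pp \in \Phi(n)$. Therefore $A(\Phi) \subseteq \cU$.

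Now let $X \in \cU$, and take its approximation triangle $X' \to X \to Y \to X'[1]$ with respect to $A(\Phi)$. Then $Y \in \cU$. If $Y \neq 0$, choose $\pp$ minimal with $Y_\pp \neq 0$, and choose $n$ with $H^n(Y)_\pp \neq 0$. Then $V(\pp) \subseteq \Phi(n)$, so $\RHom_R(K(\pp),Y) \in \Der^{>n}$. After localizing at $\pp$, this contradicts Lemma~\ref{L:minimal}. Hence $Y = 0$ and $X \in A(\Phi)$.
\end{proof}

\end{document}
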